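\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\gw}{\mathsf{GW}}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\renewcommand{\L}{\mathcal L}
\renewcommand{\O}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The epidemic curve of the contact process on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We start the contact process from one vertex of a configuration model whose degree distribution has a finite third moment, at any infection rate above the critical value of the limiting Galton--Watson tree. We prove that the infected fraction follows a deterministic curve, up to a random time shift of order one. Both are expressed through the limit $W$ in a Kesten--Stigum theorem, which we establish for the contact process on Galton--Watson trees: during the outbreak, the infected fraction at time $t$ is $\Phi(We^{\alpha t}/n)+o(1)$, where $\Phi(x)=1-\E\exp(-xW/\E W)$. The same holds on Erd\H os--R\'enyi graphs. This sharpens to a limit law the cutoff proved by Lalley and Su for random regular graphs, and extends it to general degrees.
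\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The contact process, or SIS epidemic, describes an infection that confers no immunity. Each vertex of a graph is infected or healthy, and the infected set $X_t$ changes as follows.
\begin{itemize}
\item An infected vertex recovers at rate $1$.
\item An infected vertex transmits along each of its edges at rate $\lambda$, independently.
\end{itemize}
The process goes back to Harris \cite{Har}; see \cite{Lig} for the theory on lattices and regular trees.

Let $G_n\sim\mathcal G(n,\mu)$ be the configuration model with degree distribution $\mu$. Its local limit is the Galton--Watson tree $\gw(\mu,\tmu)$, whose root has offspring law $\mu$ and whose other vertices have the size-biased law $\tmu$ (Section~\ref{sec:rg}). Let $\lambda_1$ be the critical value for survival on this tree. It is positive exactly when $\mu$ has an exponential tail \cite{HD,BNNS}. On random regular graphs, the extinction time passes from logarithmic to exponential at $\lambda_1$ \cite{MV,LS}. For general degrees, Nam, Nguyen and Sly \cite{NNS} proved that above $\lambda_1$ the process survives for an exponential time, with high probability from full occupancy and with positive probability from one vertex. Jahnel, L\"uchtrath and M\"onch \cite{JLM} showed that it does not do so below $\lambda_1$.

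These results say when an epidemic occurs. We ask how it unfolds. For the SIR model, in which no vertex is infected twice, the answer is known: after a random delay the epidemic follows a deterministic curve \cite{DDMT,BR,JLW}. The proofs use closed differential equations or branching processes, and reinfection destroys both. For the contact process the closest result is due to Lalley and Su \cite{LS}. They showed that on a random regular graph an epidemic started from one vertex, if it takes off, passes from density near zero to its equilibrium density between times $(C-\ep)\log n$ and $(C+\ep)\log n$. On the regular tree, $\E|X_t|$ is within constant factors of an exponential function \cite{MS,MSZ}. On Galton--Watson trees without leaves, Huang \cite{Hua} proved that a surviving infection grows at least exponentially.

Throughout the paper we assume that
\begin{equation}\label{eq:ass}
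\sum_k k(k-2)\mu(k)>0,\qquad \sum_k k^3\mu(k)<\infty,\qquad \lambda>\lambda_1 .
\end{equation}
Our first result is the analog of the Kesten--Stigum theorem \cite{KS}.

\begin{theorem}\label{thm:tree}
Start the contact process from the root of $\gw(\mu,\tmu)$. There is a constant $\alpha>0$ such that $e^{-\alpha t}|X_t|$ converges in $L^1$ to a random variable $W$ with $0<\E W<\infty$. Almost surely, $W>0$ if and only if the process survives.
\end{theorem}

Probabilities are taken over both the graph and the process. Let $\theta=\P(W>0)$ be the survival probability, and put
\[
\Phi(x)=1-\E\exp\Big(-\frac{xW}{\E W}\Big),\qquad x\ge0 .
\]
This function is continuous and strictly increasing, with $\Phi(x)\sim x$ at zero and $\Phi(\infty)=\theta$. The main theorem shows that it is the epidemic curve.

\begin{theorem}\label{thm:curve}
Start the contact process on $G_n\sim\mathcal G(n,\mu)$ from a uniformly chosen vertex. Let $t_n=\alpha^{-1}\log n$, take any $r_n\to\infty$ with $r_n\le t_n/3$, and set $W_n=e^{-\alpha r_n}|X_{r_n}|$. Then $W_n$ converges in law to $W$, and for every $s\in\mathbb R$,
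\[
\sup_{0\le t\le t_n+s}\ \Big|\frac{|X_t|}{n}-\Phi\Big(\frac{W_ne^{\alpha t}}{n}\Big)\Big|\longrightarrow0\quad\text{in probability}.
\]
\end{theorem}

Thus a count of the cases at any early time $r_n$ determines the whole outbreak. The invasion time has a limit law as an immediate consequence.

\begin{corollary}\label{cor:time}
For $0<x<\theta$, let $T_x$ be the first time at which $|X_t|\ge xn$. Then $T_x-\alpha^{-1}\log n$ converges in law on $(-\infty,\infty]$ to $\alpha^{-1}\log\big(\Phi^{-1}(x)/W\big)$.
\end{corollary}

\begin{remark}
To our knowledge Theorems \ref{thm:tree} and \ref{thm:curve} are new even for regular trees and random regular graphs. They cover both weak and strong survival on the tree. For power laws satisfying \eqref{eq:ass} we have $\lambda_1=0$, so they hold at every infection rate.
\end{remark}

Combining Theorem \ref{thm:curve} with the exponential survival of \cite{NNS}, we identify the probability of a long epidemic and the metastable density.

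\begin{theorem}\label{thm:meta}
There is $c>0$ such that the following holds whenever $t'_n\to\infty$ and $t'_n\le e^{cn}$. The process started from a uniformly chosen vertex of $G_n$ is alive at time $t_n'$ with probability $\theta+o(1)$. For the process started from all vertices, the infected fraction at time $t'_n$ converges to $\theta$ in probability.
\end{theorem}

The first assertion replaces the unspecified positive probability in \cite{NNS} by its exact value. For general graph sequences, \cite{JLM} gives the upper bound in the second assertion and a criterion for equality.

\begin{corollary}\label{cor:ER}
Theorems \ref{thm:curve} and \ref{thm:meta} and Corollary \ref{cor:time} hold for $\mathcal G(n,\mu)$ conditioned to be simple. They also hold for the Erd\H os--R\'enyi graph $\mathcal G_{\textsc{er}}(n,d/n)$ with $d>1$, where $\mu=\mathrm{Pois}(d)$.
\end{corollary}

All our results concern $\lambda>\lambda_1$. We do not settle the conjecture of \cite{NNS} that the extinction time is polynomial for every $\mu$ and every $\lambda<\lambda_1$.

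\section{Preliminaries}

\subsection{The graphical representation}
Each vertex carries a Poisson process of recovery marks of rate $1$. Each directed edge carries a Poisson process of arrows of rate $\lambda$. An \emph{infection path} moves forward in time, avoids the recovery marks and may cross arrows. The set $X_t$ consists of the vertices joined at time $t$ to $X_0\times\{0\}$ by such a path. Reversing time and the arrows preserves the law, which gives self-duality. Events of the form ``there is an infection path'' are positively correlated. See \cite{Lig} for these facts.

A directed self-avoiding path in the graph is \emph{open} in a time interval if its edges carry arrows at increasing times in that interval. For a path of $j$ edges and an interval of length $K$,
\begin{equation}\label{eq:open}
\P(\text{the path is open})\le(\lambda K)^j/j! .
\end{equation}
Erasing the loops from a piece of an infection path gives an open path.

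\subsection{Random graphs}\label{sec:rg}
To sample $\mathcal G(n,\mu)$, give the $n$ vertices independent degrees with law $\mu$, conditioned on having an even sum, and match the half-edges uniformly. Put
\[
m=\sum_kk\mu(k),\qquad \tmu(k-1)=\frac{k\mu(k)}m,\qquad d=\sum_kk\tmu(k).
\]
By \eqref{eq:ass}, $d>1$ and $\tmu$ has a finite second moment. We write $\gw(\tmu)$ for the tree in which the root also has offspring law $\tmu$. Its critical value is again $\lambda_1$ \cite{NNS}.

\begin{lemma}\label{lem:deg}
Let $\mu_n$ be the empirical degree distribution and $\tmu_n$ its size-biased version. In probability, $\mu_n\to\mu$ together with its first two moments, and $\sqrt n\sum_k\big(\sqrt{\tmu_n(k)}-\sqrt{\tmu(k)}\big)^2\to0$.
\end{lemma}

\begin{proof}
The parity event has probability bounded below when it is possible, so we may ignore it. The first claim is the law of large numbers. Next,
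\[
\E\sum_kk\big(\sqrt{\mu_n(k)}-\sqrt{\mu(k)}\big)^2\le\sum_kk\min\{2\mu(k),n^{-1}\}=o(n^{-1/2}),
\]
as one sees by splitting at $k=\ep n^{1/4}$ and using the third moment. Now apply $\big\|a/\|a\|-b/\|b\|\big\|\le2\|a-b\|/\|b\|$ to the vectors $a=(\sqrt{k\mu_n(k)})_k$ and $b=(\sqrt{k\mu(k)})_k$ in $\ell^2$.
\end{proof}

\subsection{Notation}\label{sec:not}
In a rooted tree, $|x|$ is the depth of $x$ and $T_x$ is the subtree consisting of $x$ and its descendants. We write $\tau_x\in[0,\infty]$ for the first infection time of $x$, and $R_t=\{x:\tau_x\le t\}$ for the range. The set of children of vertices of $R_t$ that are not in $R_t$ is $\partial R_t$. Constants $c,C>0$ depend only on $\mu$ and $\lambda$.

Suppose that $T_y$ is a $\gw(\tmu)$ tree, independent of the rest of the tree and initially healthy. An \emph{entry} into $y$ is an arrow from its parent to $y$. The time $\tau_y$ is the first entry whose tail is reached by an infection path avoiding $T_y$. Let $\O_y$ be generated by the tree and all marks and arrows outside $T_y$, except for the entries into $y$ after $\tau_y$. We use the following two facts repeatedly.
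\begin{itemize}
\item Given $\O_y$, the tree $T_y$ with its marks and arrows, and the entries after $\tau_y$, are independent and have their original laws.
\item An infection path that ends in $T_y$ stays in $T_y$ after the last entry it uses. That entry occurs at time $\tau_y$ or later.
\end{itemize}

\section{Main concepts and ideas}

\subsection{Discounted passage times}
The process on a tree is not a branching process, because a subtree reinfects its parent and is then reinfected in turn. However, entries into a subtree arrive at rate $\lambda$ whatever happens elsewhere. If time is discounted by $e^{-at}$, all the later entries together cost only a factor $1+\lambda/a$. This makes the discounted passage times multiplicative up to constants, and it identifies $\alpha$.

\subsection{Sources and the factorization theorem}
To obtain exact asymptotics we must show that the infection forgets where it came from. We encode the surroundings at the two ends of a path as follows.

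\begin{definition}
A \emph{source} $g=(S,p,A)$ consists of a locally finite tree $S$, a vertex $p\in S$ called the \emph{port}, and a finite set $A\subset S$. Given two sources, form the tree $\Gamma_j(g,g')$ by joining their ports by a path with $j$ interior vertices, called the \emph{spine}. Each interior vertex receives independent $\gw(\tmu)$ trees as side branches, and their number has law $\widehat\mu(k)=(k+1)\tmu(k+1)/d$. Set
\[
Q_t(g,g')=\sum_{j\ge0}d^j\,\P\big(\text{an infection path joins $A\times\{0\}$ to $A'\times\{t\}$ in }\Gamma_j(g,g')\big).
\]
For random sources we average over their laws.
\end{definition}

By self-duality, $Q_t$ is symmetric. Two random sources play a special role. In both of them $A=\{p\}$, and the port carries independent $\gw(\tmu)$ trees. The number of these trees has law $\tmu$ for the source $g_*$, and law $\widehat\mu$ for the source $\widehat g$.

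\begin{theorem}\label{thm:factor}
There are $\alpha>0$ and a bounded function $H\ge0$ on sources, with $H(g_*)>0$ and $H(\widehat g)>0$, such that
\[
\lim_{t\to\infty}\ \sup_{g,g'}\big|e^{-\alpha t}Q_t(g,g')-H(g)H(g')\big|=0 .
\]
\end{theorem}

The proof uses regeneration points, in the spirit of \cite{Kuc}, but ours are only approximate. If no entry into $y$ occurs for a time $w$ after $\tau_y$, then the process below $y$ behaves like a new process started from $y$, up to a relative error of order $e^{-\alpha w}$. We cannot afford this error at every regeneration along the spine. We therefore iterate the renewal equation only a bounded number of times, which suffices to show that its solution varies slowly. Symmetry then gives the product form, and the Markov property turns slow variation into convergence.

\subsection{From trees to random graphs}
To decide whether a vertex $u$ is infected at time $t$, we explore the infection forward from its origin and the dual process backward from $u$, until each has size a small multiple of $\sqrt n$. A time interval of bounded length $K$ remains between them. The number of connections across it is asymptotically Poisson, with a mean that is a sum of values of $Q_K$. By Theorem \ref{thm:factor} this mean factors as $WW'e^{\alpha t}/(n\,\E W)$, where $W'$ is an independent copy of $W$. The scheme of two clusters meeting at size $\sqrt n$ is taken from \cite{BR,BHH,LS}. The new ingredient is Theorem \ref{thm:factor}.

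\subsection{Organization of the article}
Section \ref{sec:passage} defines $\alpha$ and proves moment bounds. Section \ref{sec:renewal} proves Theorems \ref{thm:factor} and \ref{thm:tree}. Section \ref{sec:graph} proves Theorem \ref{thm:curve}, and Section \ref{sec:meta} proves Theorem \ref{thm:meta} and Corollary \ref{cor:ER}.

\section{Passage times on trees}\label{sec:passage}

Let $T\sim\gw(\tmu)$, with root $o$. We consider two initial conditions.
\begin{enumerate}
\item[(a)] Only $o$ is infected.
\item[(b)] The root $o$ is made a child of the port of a source $g=(S,p,A)$, and $A$ is infected.
\end{enumerate}
In case (b), depths are measured from $o$, and all bounds are uniform in $g$.

\subsection{The growth rate}
Under (a), put $\phi_L(a)=\E\sum_{|x|=L}e^{-a\tau_x}$ for $a>0$. Under either initial condition, every $y\in T$ that has a parent satisfies
\begin{equation}\label{eq:sand}
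e^{-a\tau_y}\phi_M(a)\le\E\Big[\sum_{x\in T_y,\ |x|=|y|+M}e^{-a\tau_x}\ \Big|\ \O_y\Big]\le\Big(1+\frac\lambda a\Big)e^{-a\tau_y}\phi_M(a).
\end{equation}
For the lower bound, keep only the paths that start from $(y,\tau_y)$ and stay in $T_y$. This bound remains true if we also condition on all entries into $y$. For the upper bound, sum over the last entry used by the path. The entries after $\tau_y$ contribute the factor $\int_0^\infty\lambda e^{-au}\,du$.

Hence $\phi_L\phi_M\le\phi_{L+M}\le(1+\lambda/a)\phi_L\phi_M$. The limit $\rho(a)=\lim_L\phi_L(a)^{1/L}$ therefore exists, and
\begin{equation}\label{eq:phi}
\frac a{a+\lambda}\,\rho(a)^L\le\phi_L(a)\le\rho(a)^L .
\end{equation}

\begin{lemma}\label{lem:alpha}
There is a unique $\alpha>0$ with $\rho(\alpha)=1$. For $\alpha<a\le2\alpha$ we have $1-C(a-\alpha)\le\rho(a)<1$.
\end{lemma}

\begin{proof}
The function $\log\rho$ is finite, convex and nonincreasing on $(0,\infty)$. Since $\phi_1(a)\le d\lambda/(\lambda+a)$, we have $\rho(a)\le d\lambda/a$. It therefore suffices to show that $\rho(a)>1$ for some $a>0$.

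Fix $k$. Since $d>1$, with positive probability there is a generation in which $k$ vertices are infected at time $1$ by paths that have gone no deeper. Since $\lambda>\lambda_1$, each of them independently starts, with positive probability, a process of infinite range in its own subtree. So with positive probability $R_\infty$ has at least $k$ vertices in every late generation. Each newly infected vertex offers this chance afresh in its own subtree. By L\'evy's zero--one law, the event occurs almost surely on $\{|R_\infty|=\infty\}$. As $k$ is arbitrary, Fatou's lemma gives $\phi_L(0+)\to\infty$. Thus $\phi_L(a)>1$ for some $L$ and some $a>0$, and \eqref{eq:phi} finishes the proof.
\end{proof}

\subsection{Lines and moment bounds}
The \emph{weight} of a random set $\mathcal V\subset T$ is $\|\mathcal V\|=\E\sum_{y\in\mathcal V}e^{-\alpha\tau_y}$. A \emph{line} is a random set $\L$, none of whose members descends from another, such that $\{y\in\L\}$ is determined by $\O_y$ and the entries into $y$. This is the analog of the stopping lines of \cite{Jag}.

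\begin{lemma}\label{lem:line}
Let $\mathcal V$ be a random subset of one generation, with $\{y\in\mathcal V\}\in\O_y$. Every line contained in $\bigcup_{y\in\mathcal V}T_y$ has weight at most $C\|\mathcal V\|$. In particular, every line has weight at most $C$. Under \textup{(a)}, every line has weight at most $1$.
\end{lemma}

\begin{proof}
By \eqref{eq:sand}, the descendants of $\mathcal V$ in a late generation $M$ have weight at most $(1+\lambda/\alpha)\|\mathcal V\|$. They also have weight at least
\[
\E\sum_{y\in\L,\ |y|\le M}e^{-\alpha\tau_y}\phi_{M-|y|}(\alpha).
\]
Let $M\to\infty$ and use $\phi_L(\alpha)\ge\alpha/(\alpha+\lambda)$. Taking $\mathcal V=\{o\}$ gives the second claim. Under (a), the same lower bound and Fatou's lemma give $\liminf\phi_M(\alpha)\ge\|\L\|\liminf\phi_M(\alpha)$, which is the third claim.
\end{proof}

\begin{lemma}\label{lem:range}
Start the process from the root of $\gw(\tmu)$ or of $\gw(\mu,\tmu)$. Then
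\[
\E|R_t|+\E|\partial R_t|\le Ce^{\alpha t},\qquad \E|R_t|^2\le Ce^{2\alpha t}.
\]
The first bound also holds if the root never recovers.
\end{lemma}

\begin{proof}
Consider (a) first. A vertex $x$ with $t<\tau_x\le t+1$ lies in $T_y$ for some $y\in\partial R_t$ with $\tau_y\le t+1$. By \eqref{eq:open}, each such $y$ accounts for at most $e^{\lambda d}$ vertices $x$ in expectation. Since $\partial R_t$ is a line, $\E|R_{t+1}\setminus R_t|\le e^{\lambda d}e^{\alpha(t+1)}$. Summing gives $\E|R_t|\le Ce^{\alpha t}$.

Now let infections enter the root of a $\gw(\tmu)$ tree at rate $\lambda$, and let $Z(u)$ be the number of vertices reached within time $u$. Summing over the entries gives $\E Z(u)\le Ce^{\alpha u}$. Applied to the subtrees of the root, this bounds $\E|R_t|$ in the remaining cases. The number of children of $x$ is independent of $\tau_x$, so $\E|\partial R_t|\le C\,\E|R_t|$.

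For the second moment, group the pairs of vertices of $R_t$ by their last common ancestor $b$. Given $\O_b$, the numbers of vertices reached in the subtrees of the children of $b$ are bounded by independent copies of $Z(t-\tau_b)$. The offspring law has a finite second moment, so $b$ accounts for at most $Ce^{2\alpha(t-\tau_b)}$ pairs in expectation. Finally, $\E\sum_be^{-2\alpha\tau_b}\le C\sum_L\rho(2\alpha)^L<\infty$.
\end{proof}

\section{Approximate renewal: proof of Theorems \ref{thm:factor} and \ref{thm:tree}}\label{sec:renewal}

Fix a source $g'=(S',p',A')$. For $x\in T$, let $T^x$ be obtained from $T$ by replacing $T_x$ with $S'$, with $p'$ in the place of $x$. Summing over the vertices at depth $j$ size-biases their $j$ ancestors. Hence, under (b),
\begin{equation}\label{eq:many}
Q_t(g,g')=\E\sum_{x\in T}\P\big(\text{in $T^x$, some vertex of $A'$ is infected at time }t\ \big|\ T\big).
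\end{equation}
Let $q_t(g')$ be the same expression under (a). Put $z_{g'}(t)=e^{-\alpha t}q_t(g')$, and $z_{g'}(t)=0$ for $t<0$. The term of $x$ requires $\tau_x\le t$, so $0\le z_{g'}\le C$ by Lemma \ref{lem:range}. Separating the term $x=o$ and using symmetry,
\begin{equation}\label{eq:z}
z_{g'}(t)=d\,e^{-\alpha t}Q_t(\widehat g,g')+O(e^{-\alpha t})=d\,e^{-\alpha t}Q_t(g',\widehat g)+O(e^{-\alpha t}).
\end{equation}
Note also that $q_t(g_*)=\E|X_t|$ under (a).

\subsection{The renewal equation}
Fix $w>0$ and put $\delta=e^{-\alpha w}$. Constants in $O(\cdot)$ do not depend on $w$. We write $o_w(1)$ for a term that, for fixed $w$, is bounded and tends to zero as $t\to\infty$, uniformly in the sources.

Call $y\in T$ \emph{quiet} if $\tau_y<\infty$ and there is no entry into $y$ during $(\tau_y,\tau_y+w]$. Under (a), the root is not quiet. Let $\U$ be the set of vertices with no quiet strict ancestor, and let $\L$ be the set of quiet vertices in $\U$. Then $\{x\in\U\}\in\O_x$, and $\L$ is a line. Define a measure on $[0,\infty)$ by
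\[
I\mapsto\E\sum_{y\in\L}e^{-\alpha\tau_y}\mathbf 1\{\tau_y\in I\}.
\]
We call it $\gamma$ under (a) and $\gamma_g$ under (b). By Lemma \ref{lem:line}, the total masses satisfy $|\gamma|\le1$ and $|\gamma_g|\le C$.

\begin{lemma}\label{lem:tight}
Under either initial condition, $\E\sum_{x\in\U}e^{-\alpha\max\{\tau_x,t\}}=o_w(1)$. In particular, $\gamma_g((t,\infty))=o_w(1)$ and $e^{-\alpha t}\,\E|\U\cap R_t|=o_w(1)$.
\end{lemma}

\begin{proof}
Let $u_j$ be the weight of the part of $\U$ at depth $j\ge1$. Given $\O_x$, a vertex with $\tau_x<\infty$ is quiet with probability $\kappa=e^{-\lambda w}$. So the part of $\L$ at depth $j$ has weight $\kappa u_j$. Lemma \ref{lem:line} gives
\[
\kappa\sum_{j\ge1}u_j\le C,\qquad u_L\le Cu_j\quad(j\le L),\qquad \kappa\sum_{j\ge L}u_j\le Cu_L .
\]
The first two bounds give $u_L\le C/(\kappa L)$. By the third, the expectation in the lemma is at most $e^{-\alpha t}\sum_{j<L}d^j+C/(\kappa^2L)$ for every $L\ge1$.
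\end{proof}

\begin{lemma}\label{lem:renewal}
We have
\begin{align}
e^{-\alpha t}Q_t(g,g')&=(z_{g'}*\gamma_g)(t)+O(\delta)+o_w(1),\label{eq:ren1}\\
z_{g'}(t)&=(z_{g'}*\gamma)(t)+O(\delta)+o_w(1).\label{eq:ren2}
\end{align}
\end{lemma}

\begin{proof}
The passage times and the quietness of $x$ and its ancestors are the same in $T^x$ as in $T$. In \eqref{eq:many}, a vertex $x$ that lies in no $T_y$ with $y\in\L$ belongs to $\U$. By Lemma \ref{lem:tight}, such vertices contribute $e^{\alpha t}o_w(1)$.

Now fix $y\in\L$, and condition on $\O_y$ and on the quietness of $y$. The paths that start from $(y,\tau_y)$ and stay below $y$ contribute exactly $q_{t-\tau_y}(g')$ to the sum over $x\in T_y$. Any further contribution comes from a path whose last entry into $y$ is later than $\tau_y+w$. It is therefore at most
\[
\lambda\int_w^\infty q_{t-\tau_y-u}(g')\,du\le C\delta\,e^{\alpha(t-\tau_y)} .
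\]
Summing over $y\in\L$ and using $\|\L\|\le C$ proves \eqref{eq:ren1}. The proof of \eqref{eq:ren2} is the same.
\end{proof}

\subsection{Slow variation}

\begin{lemma}\label{lem:slow}
As $t\to\infty$, we have $\sup_{g'}\sup_{0\le s\le1}|z_{g'}(t+s)-z_{g'}(t)|\to0$.
\end{lemma}

\begin{proof}
We first show that convolution powers of $\gamma$ are smooth, uniformly in $w$. Write $\gamma=\gamma_1+\gamma_2$, where $\gamma_2$ is the contribution of the trees whose root has more than $k_0$ children. The subtree of each child is in situation (b), so $|\gamma_2|\le C\sum_{k>k_0}k\tmu(k)$. Fix $k_0$, independent of $w$, such that $|\gamma_2|\le1/2$.

If the root has $k\le k_0$ children, nothing happens until an exponential time of rate $1+\lambda k$, and the later evolution is independent of that time. After discounting, this time contributes a convolution factor proportional to $\mathrm{Exp}(1+\lambda k+\alpha)$. That law is in turn the convolution of $\mathrm{Exp}(b)$ with a probability measure, where $b=1+\lambda k_0+\alpha$. Hence $\gamma_1=\mathrm{Exp}(b)*\gamma_1'$ for a positive measure $\gamma_1'$.

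Expand $\gamma^{*N}=\sum_j\binom Nj\gamma_1^{*j}*\gamma_2^{*(N-j)}$. Since $|\gamma_1|+|\gamma_2|\le1$, the terms with $j<N/4$ have total mass at most $\P(\mathrm{Bin}(N,1/2)<N/4)$. Every other term has a $\mathrm{Gamma}(j,b)$ factor, whose density is unimodal and bounded by $C/\sqrt j$. It follows that $\gamma^{*N}$ is within $C/\sqrt N$, in total variation, of its translate by any $s\in[0,1]$.

Iterating \eqref{eq:ren2} $N$ times and using $|\gamma|\le1$, we get $z_{g'}=z_{g'}*\gamma^{*N}+O(N\delta)+o_w(1)$ for fixed $N$. Therefore the upper limit of the supremum in the lemma is at most $C/\sqrt N+CN\delta$. Let $w\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
By Lemmas \ref{lem:tight} and \ref{lem:slow}, equation \eqref{eq:ren1} becomes
\begin{equation}\label{eq:ren3}
e^{-\alpha t}Q_t(g,g')=|\gamma_g|\,z_{g'}(t)+O(\delta)+o_w(1).
\end{equation}

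We next show that $\limsup_tz_{g'}(t)>0$ whenever $p'\in A'$. The port stays infected for an independent exponential time after it is reached. So for $\alpha<a\le2\alpha$, by \eqref{eq:phi} and Lemma \ref{lem:alpha},
\begin{equation}\label{eq:pos}
\int_0^\infty e^{-(a-\alpha)t}z_{g'}(t)\,dt\ge\frac1{1+a}\sum_L\phi_L(a)\ge\frac c{a-\alpha}.
\end{equation}
This is impossible if $z_{g'}(t)\to0$.

Now we show that $f=z_{\widehat g}$ converges. In the sum defining $q_{u+t}(\widehat g)$, apply the Markov property at time $u$. The vertices $x\in R_u$ contribute $O(e^{\alpha u})$. Every other $x$ lies in $T_y$ for a unique $y\in\partial R_u$. Let $g_y$ be the source formed by $T\setminus T_y$, the parent of $y$ and the set $X_u$. Then
\[
f(u+t)=e^{-\alpha u}\,\E\sum_{y\in\partial R_u}e^{-\alpha t}Q_t(g_y,\widehat g)+O(e^{-\alpha t}).
\]
Insert \eqref{eq:ren3} and use $\E|\partial R_u|\le Ce^{\alpha u}$. With $M_w(u)=e^{-\alpha u}\,\E\sum_{y\in\partial R_u}|\gamma_{g_y}|$, we obtain
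\begin{equation}\label{eq:cauchy}
f(u+t)=M_w(u)f(t)+O(\delta)+o_w(1),\qquad\text{uniformly in }u\ge0 .
\end{equation}
For fixed $u$, Lemma \ref{lem:slow} gives $f(u+t)-f(t)\to0$. Since $\limsup f>0$, this forces $M_w(u)=1+O(\delta)$, with a constant independent of $u$. Returning to \eqref{eq:cauchy}, we find
\[
\limsup_{t\to\infty}\ \sup_{u\ge0}|f(u+t)-f(t)|\le C\delta .
\]
As $w$ is arbitrary, $f$ has a limit $f_\infty$, and $f_\infty>0$.

By \eqref{eq:z} and \eqref{eq:ren3}, $z_{g'}(t)=d\,|\gamma_{g'}|f_\infty+O(\delta)+o_w(1)$. Set $H_w(g)=\sqrt{df_\infty}\,|\gamma_g|$. A second use of \eqref{eq:ren3} gives
\[
e^{-\alpha t}Q_t(g,g')=H_w(g)H_w(g')+O(\delta)+o_w(1).
\]
Taking $g'=g$ shows that $H_w^2$ is uniformly Cauchy as $w\to\infty$. Let $H=\lim_wH_w$. This proves the convergence. Finally, \eqref{eq:z} gives $z_{g'}(t)\to dH(\widehat g)H(g')$. So \eqref{eq:pos} shows that $H(\widehat g)$ and $H(g_*)$ are positive.
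\end{proof}

\subsection{The limit $W$}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
We treat $\gw(\mu,\tmu)$ and $\gw(\tmu)$ together. Fix $w$ and a depth $L\ge1$. The subtree of each vertex at depth $L$ is in situation (b). Let $\L$ now be the union of the lines of first quiet vertices in these subtrees. By Lemma \ref{lem:line}, applied to the subtrees of the root, $\|\L\|\le C$.

For $y\in\L$ with $\tau_y\le t$, let $Y_y$ be the number of vertices reached at time $t$ from $(y,\tau_y)$ by paths inside $T_y$. Then $\sum_yY_y\le|X_t|$. The difference counts vertices at depth less than $L$, vertices not below $\L$, and vertices reached through an entry into some $y\in\L$ after time $\tau_y+w$. As in Lemma \ref{lem:renewal},
\[
\limsup_{t\to\infty}e^{-\alpha t}\,\E\Big[|X_t|-\sum_yY_y\Big]\le C\delta .
\]

Put $\Delta_y=e^{-\alpha t}Y_y-e^{-\alpha\tau_y}z_{g_*}(t-\tau_y)$. Given $\O_y$ and the entries into $y$, this variable has mean zero. By Lemma \ref{lem:range}, its conditional second moment is at most $Ce^{-2\alpha\tau_y}$. If $y,y'$ are not descended from one another and $\tau_y<\tau_{y'}$, then $\Delta_y$ and the event $\{y\in\L\}$ are determined by $\O_{y'}$. So the cross terms vanish, and
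\[
\E\Big(\sum_{y\in\L,\ \tau_y\le t}\Delta_y\Big)^2\le C\,\E\sum_{|y|\ge L}e^{-2\alpha\tau_y}\le C\rho(2\alpha)^L .
\]
Also $\sum_{y\in\L}e^{-\alpha\tau_y}z_{g_*}(t-\tau_y)$ converges in $L^1$, by dominated convergence. Thus, for large $t$, the variable $e^{-\alpha t}|X_t|$ is within $C\delta+C\rho(2\alpha)^{L/2}$ in $L^1$ of a variable that does not depend on $t$. Letting $w,L\to\infty$ shows that it is Cauchy in $L^1$. Call the limit $W$.

On $\gw(\tmu)$ we have $\E W=dH(\widehat g)H(g_*)>0$. Consequently, on either tree, each newly infected vertex $y$ has a fixed positive chance to start a process in $T_y$ with a positive limit. This forces $W>0$. By L\'evy's zero--one law, $W>0$ almost surely on $\{|R_\infty|=\infty\}$. A process with finite range dies out almost surely, and then $W=0$. The infinite range has positive probability because $\lambda>\lambda_1$.
\end{proof}

We record a formula for later use. On $\gw(\mu,\tmu)$, let $\F_t$ be generated by the process up to time $t$ and the degrees of the vertices in $R_t$. For $h\in\partial R_t$, let $g_h$ be the following source, which is random given $\F_t$. Its tree is $R_t$ with independent $\gw(\tmu)$ trees at all members of $\partial R_t$ other than $h$. Its port is the parent of $h$, and its set is $X_t$. By \eqref{eq:many},
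\[
\E\big[|X_{t+u}|\,\big|\,\F_t\big]=\sum_{h\in\partial R_t}Q_u(g_h,g_*)+O(|R_t|).
\]
Letting $u\to\infty$ gives
\begin{equation}\label{eq:mart}
\overline W_t:=\E[W\mid\F_t]=H(g_*)\,e^{-\alpha t}\sum_{h\in\partial R_t}H(g_h),\qquad \E W=mH(g_*)^2 .
\end{equation}
The second identity is the case $t=0$: a root of degree $k$ has $k$ children $h$, each $g_h$ has $k-1$ subtrees at its port, and $k\mu(k)=m\tmu(k-1)$. By martingale convergence, $\overline W_t\to W$ in $L^1$.

\section{The epidemic curve on random graphs: proof of Theorem \ref{thm:curve}}\label{sec:graph}

We condition on the degrees, and may assume that the limits in Lemma \ref{lem:deg} hold deterministically. Fix $s\in\mathbb R$ and $K\ge\max\{s,0\}$, and set
\[
t=t_n+s,\qquad t_*=(t-K)/2 .
\]
Let $v$ be the initially infected vertex. Let $u_1,\dots,u_k$, with $k\in\{1,2\}$, be independent uniform vertices.

\subsection{Coupling the explorations}
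Run the process from $v$ during $[0,t_*]$. Reveal the partner of a half-edge, and the degree of its vertex, when the infection first crosses it. In the same way, run the dual process from each $(u_i,t)$ backward during $[t_*+K,t]$. Let $\A$ be the explored forward graph, and $A$ the infected set at time $t_*$. Let $\B$ be the union of the explored backward graphs, and $B$ the union of the dual sets at time $t_*+K$. Then all the $u_i$ are healthy at time $t$ if and only if no infection path joins $A\times\{t_*\}$ to $B\times\{t_*+K\}$.

\begin{lemma}\label{lem:couple}
The explorations can be coupled with $k+1$ independent processes on independent copies of $\gw(\mu,\tmu)$ so that the following event $\mathcal C$ has probability at least $1-Ce^{\alpha(s-K)/4}-o(1)$. The explorations agree with these processes up to time $t_*$, they form disjoint trees, and their vertices carry at most $\sqrt n$ half-edges in total. The same holds if the $u_i$ never recover in the dual processes.
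\end{lemma}

\begin{proof}
Whenever a partner is needed, draw a half-edge uniformly from all half-edges. Declare failure if it belongs to an explored vertex, or if a root has already been explored. The drawn half-edges give independent samples of $\tmu_n$. Squared Hellinger distance is subadditive over products. So by Lemma \ref{lem:deg}, the first $\lceil\sqrt n\rceil$ samples can be coupled with samples of $\tmu$, with error $o(1)$. The degrees of the roots are coupled with samples of $\mu$ in the same way.

Put $\eta=e^{\alpha(s-K)/4}\le1$, so that $e^{\alpha t_*}=\eta^2\sqrt n$. By Lemma \ref{lem:range} and Markov's inequality, the tree processes explore at most $\eta\sqrt n$ half-edges, except with probability $C\eta$. The probability of a failure before that many half-edges are explored is at most $C\eta^2+o(1)$.
\end{proof}

Let $\partial\A$ and $\partial\B$ be the sets of unmatched half-edges of $\A$ and $\B$. On $\mathcal C$ we identify them with the sets $\partial R_{t_*}$ of the tree processes. Each such half-edge $h$ then has a source $g_h$, built from its own tree as in \eqref{eq:mart}. Define, in terms of the tree processes,
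\[
\Lambda_n=\frac1{mn}\sum_{h\in\partial\A}\sum_{h'\in\partial\B}Q_K(g_h,g_{h'}).
\]

\subsection{Connections across the remaining interval}

\begin{lemma}\label{lem:poisson}
Let $P_n$ be the conditional probability, given the explorations, that no infection path joins $A\times\{t_*\}$ to $B\times\{t_*+K\}$. For fixed $s$ and $K$, we have $\E\big[|P_n-e^{-\Lambda_n}|;\,\mathcal C\big]\to0$.
\end{lemma}

\begin{proof}
Condition on the explorations and assume $\mathcal C$. The unmatched half-edges are matched uniformly, and the marks and arrows in $[t_*,t_*+K]$ have not been used. Throughout the proof, ``open'' refers to this interval. Terms $o(1)$ are uniform over the explorations.

A \emph{bridge} is a self-avoiding path from $\A$ to $\B$ whose interior vertices are unexplored. Let $j$ denote their number. Fix integers $r$ and $D$. The \emph{halo} of a bridge consists of the bridge and all edges with an endpoint at distance less than $r$ from it. A bridge is \emph{tame} if all of the following hold:
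\begin{itemize}
\item $j\le r$;
\item its halo is a tree whose vertices have degree at most $D$ in $G_n$;
\item every unrevealed edge of the halo, off the bridge, leads away from the bridge to an unexplored vertex.
\end{itemize}
A tame bridge is \emph{successful} if an infection path inside its halo joins $A$ to $B$ in the given interval. A \emph{tail} is a path of $r$ edges in the halo that starts on the bridge and leads away from it. We use the same words for the spine of $\Gamma_j(g_h,g_{h'})$, where tameness just means $j\le r$ and the bound on the degrees.

\smallskip
\emph{Step 1: counting bridges.} For given $h,h'$ and a given shape of a tame halo, the expected number of bridges from $h$ to $h'$ with that halo is
\begin{equation}\label{eq:shape}
\frac1{mn}\Big(d^j\,\P\big(\text{the spine of $\Gamma_j(g_h,g_{h'})$ has this halo}\big)+o(1)\Big).
\end{equation}
Indeed, each unrevealed edge is present with probability $(1+o(1))/(mn)$. An unexplored vertex of degree $i$, with the half-edge through which it is entered, can be chosen in $n(i\mu(i)+o(1))$ ways. At an interior vertex of the bridge there are $i-1$ choices of exit. The number of unrevealed edges exceeds the number of unexplored vertices by one.

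The same count shows that, for fixed $j$, the expected number of all bridges from $h$ to $h'$ is at most $(d^j+o(1))/(mn)$. For every $j$ it is at most $C^{j+1}/n$. Here we use that $i$ given pairs among $2M$ half-edges are all matched with probability at most $(e/M)^i$.

\smallskip
\emph{Step 2: Poisson approximation.} Let $N$ be the number of successful tame bridges. Let $\Lambda'_n$ be the part of $\Lambda_n$ that comes from successful tame spines. By \eqref{eq:shape}, $N$ has mean $\Lambda_n'+o(1)$. This is bounded, since $|\partial\A||\partial\B|\le n$.

Write $N$ as a sum of indicators over the possible placements of a tame bridge with its halo. Consider a fixed number of distinct placements that can be present together, and a connected component of their union. Suppose that the explored part of the component has $a$ connected pieces, and that the component has $f$ unexplored vertices and $e$ unrevealed edges. Each piece can be chosen in $O(\sqrt n)$ ways. So the expected number of components of a given form is $O(n^{a/2+f-e})$. We have $a\ge2$ and $e\ge a+f-1$. Hence this number is bounded, and it is $O(n^{-1/2})$ unless $a=2$ and the component is a tree. In that case the component contains only one bridge, and so only one placement.

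Thus overlapping placements contribute $o(1)$ to each factorial moment of $N$. For disjoint placements the probabilities multiply, up to a factor $1+o(1)$. Moreover, the placements that meet a given one have total probability $O(n^{-1/2})$. So the $i$th factorial moment of $N$ is $(\Lambda_n')^i+o(1)$, and
\[
\P(N=0)=e^{-\Lambda'_n}+o(1).
\]

\smallskip
\emph{Step 3: removing the truncation.} Suppose that an infection path joins $A$ to $B$. Take its part between the last visit to $\A$ before it reaches $\B$ and the first visit to $\B$, and erase the loops. This gives an open bridge. If that bridge is tame and none of its tails is open in either direction, then the infection path stays in the halo, and the bridge is successful. The same reasoning applies in $\Gamma_j(g_h,g_{h'})$.

By Step 1, the expected number of bridges with $j\le r$ that are not tame is bounded by the total count minus the tame count \eqref{eq:shape}. Together with \eqref{eq:open}, this shows that both $|P_n-\P(N=0)|$ and $\Lambda_n-\Lambda_n'$ are at most $\mathcal E_1+\mathcal E_2+\mathcal E_3+o(1)$, where
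\begin{align*}
\mathcal E_1&=\frac{|\partial\A||\partial\B|}n\sum_{j>r}\frac{(C\lambda K)^{j+1}}{(j+1)!},\\
\mathcal E_2&=\frac1{mn}\sum_{h,h'}\sum_{j\le r}d^j\,\P\big(\text{the halo in $\Gamma_j(g_h,g_{h'})$ has a degree above }D\big),\\
\mathcal E_3&=\frac1{mn}\sum_{h,h'}\sum_{j\le r}d^j\,\frac{2(\lambda K)^r}{r!}\,\E\big[\text{number of tails in }\Gamma_j(g_h,g_{h'})\big].
\end{align*}
We now average these over the independent tree processes. Recall that $\E|R_{t_*}|+\E|\partial R_{t_*}|\le C\sqrt n$. This gives $\E\mathcal E_1\to0$ as $r\to\infty$, uniformly in $n$.

The interior of the spine has at most $Cjd^r$ tails in expectation. A tail starting at the port of $g_h$, together with $h$, forms a path of $r+1$ edges in the full Galton--Watson tree. The highest vertex $b$ of this path lies in $R_{t_*}$, and $T_b$ is independent of the event $\{b\in R_{t_*}\}$. The expected number of such paths with a given highest vertex is at most $C(r+1)d^r$. Therefore
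\[
\E\mathcal E_3\le C(r+1)^2\,(d^2\lambda K)^r/r! .
\]

Similarly, suppose that a vertex of degree above $D$ lies within distance $r$ of the port of $g_h$. Then this vertex and $h$ both lie in the first $r+1$ generations below some $b\in R_{t_*}$. The size of these generations is square integrable. By dominated convergence, the expected number of such $h$ is at most $\ep_r(D)\,\E|R_{t_*}|$, where $\ep_r(D)\to0$ as $D\to\infty$. The probability of a large degree on the interior of the spine or its side branches also tends to zero. Hence $\E\mathcal E_2\to0$ as $D\to\infty$, uniformly in $n$.

Letting $n\to\infty$, then $D\to\infty$, and then $r\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:curve}}
Let $W$ be the limit of the forward tree process, and $W^{(1)},\dots,W^{(k)}$ those of the backward ones. They are independent and identically distributed. Let $\ep_K$ be the supremum in Theorem \ref{thm:factor} at time $K$. Since $e^{\alpha(K+2t_*)}=ne^{\alpha s}$, that theorem and \eqref{eq:mart} give
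\[
\Lambda_n=\frac{e^{\alpha s}}{\E W}\,\overline W_{t_*}\sum_{i=1}^k\overline W^{(i)}_{t_*}+O(\ep_K)\,e^{\alpha s}\,\frac{|\partial\A||\partial\B|}{e^{2\alpha t_*}} .
\]
The last term has mean $O(\ep_Ke^{\alpha s})$, and the martingales converge to $W$ and the $W^{(i)}$.

For large $n$ we have $r_n\le t_*$. So on $\mathcal C$ the variable $W_n$ agrees with its counterpart on the tree, which converges to $W$. Write $\varrho_n=|X_t|/n$, and let $F$ be bounded and continuous. Apply Lemmas \ref{lem:couple} and \ref{lem:poisson}, and let $n\to\infty$ and then $K\to\infty$. We obtain
\begin{align*}
\E\big[F(W_n)(1-\varrho_n)^k\big]\longrightarrow\ &\E\Big[F(W)\exp\Big(-\frac{e^{\alpha s}W}{\E W}\sum_{i=1}^kW^{(i)}\Big)\Big]\\
=\ &\E\big[F(W)\big(1-\Phi(We^{\alpha s})\big)^k\big]
\end{align*}
for $k=1,2$. The coupling alone gives the case $k=0$, which says that $W_n$ converges in law to $W$. Expanding the square, we conclude that
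\begin{equation}\label{eq:fixed}
\E\big(|X_{t_n+s}|/n-\Phi(W_ne^{\alpha s})\big)^2\longrightarrow0\qquad\text{for every }s\in\mathbb R .
\end{equation}

It remains to make this uniform in time. During an interval of length $\ep$, the number of vertices that change state is at most the number of marks and arrows. This is a Poisson variable of mean at most $C\ep n$. The function $s\mapsto\Phi(W_ne^{\alpha s})$ has derivative at most $\alpha$. So \eqref{eq:fixed} holds uniformly on bounded intervals of $s$, in probability.

For the earlier times, take $s<0$, $K=0$ and $k=1$ in Lemma \ref{lem:couple}, and let $u_1$ never recover in the dual process. If $u_1$ is infected at any time before $t_n+s$, then the two explored graphs share a vertex. Hence
\[
\E\sup_{t\le t_n+s}|X_t|/n\le Ce^{\alpha s/4}+o(1).
\]
On the same time interval, $\Phi(W_ne^{\alpha t}/n)\le W_ne^{\alpha s}$. Letting $s\to-\infty$ completes the proof. \qed

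\section{The metastable phase: proof of Theorem \ref{thm:meta}}\label{sec:meta}

Write $X^V_t$ for the process started from all vertices. We use the following result of \cite{NNS}, together with \cite{BNNS} when $\mu$ has no exponential moment. For $\lambda>\lambda_1$ there is $\beta>0$ such that $X^V$ is alive at time $e^{\beta n}$ with probability $1-o(1)$. Set $t'=e^{\beta n}/2$.

\begin{lemma}\label{lem:dense}
There is $\ep>0$ such that $|X^V_{t'}|\ge\ep n$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
We follow an idea of \cite{JLM}. We may assume that the squared degrees sum to at most $Cn$. A set of at most $\ep n$ vertices then has total degree at most $C\sqrt\ep\,n$. For small $\ep$, the process started from such a set dies within one unit of time with probability at least $e^{-\beta n/2}$. So the expected number of integer times $i$ with $0<|X_i^V|\le\ep n$ is at most $e^{\beta n/2}$. The law of $X^V_i$ is stochastically decreasing in $i$. Summing over $i\in[t',2t']$ gives
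\[
(t'-1)\big(\P(|X^V_{t'}|\le\ep n)-o(1)\big)\le e^{\beta n/2},
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meta}]
Let $\theta_K$ be the probability that the process on $\gw(\mu,\tmu)$ is alive at time $K$, so that $\theta_K\downarrow\theta$. By duality and the coupling of Lemma \ref{lem:couple}, applied to two explorations of fixed duration, $|X_K^V|/n\to\theta_K$ in probability. So $|X^V_{t_n'}|/n\le\theta+o(1)$ in probability. By duality again, the mean of $|X^V_{t_n'}|/n$ is the probability that the process from a uniform vertex is alive at time $t_n'$. Both assertions therefore follow, with $c=\beta/2$, once we show that this process is alive at time $t'$ with probability at least $\theta-o(1)$.

Let $t=t_n+s$. Let $Z$ be the set of vertices reached at time $t$ by infection paths starting at time $t-K$. Let $Y$ be the set of vertices from which an infection path leads from time $t$ to time $t+t'$. Then $X_t\subset Z$. Given the graph, $Y$ is independent of $Z$ and has the law of $X^V_{t'}$. It suffices to show that $X_t$ meets $Y$ with probability close to $\theta$.

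Put $p(x)=\P(x\in Z\mid G_n)$, which is at least $\P(x\in Y\mid G_n)$. For $\eta>0$, the expected number of $x\in Y$ with $p(x)\le\eta$ is at most $\eta n$. By Lemma \ref{lem:dense},
\[
\sum_{x\in Y}p(x)\ge\eta\ep n/2\quad\text{with probability at least }1-2\eta/\ep-o(1).
\]
The events $\{x\in Z\}$ are positively correlated given the graph. So the variance of $|Z\cap Y|$ given $(G_n,Y)$ is at most the variance of $|Z|$ given $G_n$, whose mean is $o(n^2)$. Hence $|Z\cap Y|\ge\eta\ep n/4$ with probability at least $1-2\eta/\ep-o(1)$.

By Theorem \ref{thm:curve}, $|Z\setminus X_t|/n$ converges in law to $\theta_K-\Phi(We^{\alpha s})$. Therefore
\[
\liminf_{n\to\infty}\P(X_t\cap Y\ne\emptyset)\ge\P\big(\theta_K-\Phi(We^{\alpha s})<\eta\ep/4\big)-2\eta/\ep .
\]
As $K,s\to\infty$, the probability on the right has lower limit at least $\P(W>0)=\theta$. Finally let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ER}]
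A property that holds with probability $1-o(1)$ in the configuration model also does so after conditioning on simplicity \cite{Jan}. When $\mu=\mathrm{Pois}(d)$, it also does so in the Erd\H os--R\'enyi graph \cite{Kim}. This transfers every statement of convergence in probability. In particular, two choices of $r_n$ give variables $W_n$ whose difference tends to zero in probability, as they do in the configuration model by Lemma \ref{lem:couple}. Both models have local limit $\gw(\mu,\tmu)$, so $W_n$ converges in law to $W$ when $r_n$ grows slowly enough, and hence for every choice. The survival probability in Theorem \ref{thm:meta} is the mean of the infected fraction there, by duality.
\end{proof}

\end{document}
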